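\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title[A telescoping proof]{A telescoping proof of the Brezis--Seeger--Van Schaftingen--Yung formulas for Sobolev norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the limit formulas and weak type characterizations of $\dot W^{1,p}(\R^N)$ and $\dot{BV}(\R^N)$ due to Brezis, Seeger, Van Schaftingen and Yung, for the full range of parameters and including the negative results. The endpoint $p=1$ follows from the concavity and the subadditivity of $t\mapsto\min\{t,s\}$, which yield a majorant whose integral telescopes. The same majorant gives the limit formula directly for every Sobolev function. No covering lemma, stopping time, maximal function or density theorem is needed. The method also gives the best constant in the weak type inequality for $p=1$, $\gamma<-1$.
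\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a family of formulas that compute $\|\nabla u\|_{L^p(\R^N)}$ from the size of the set on which a difference quotient of $u$ is large. Two members of the family were found by Nguyen \cite{Nguyen} and by Brezis, Van Schaftingen and Yung \cite{BVY}. The whole family is due to Brezis, Seeger, Van Schaftingen and Yung \cite{BSVY}. Our purpose is to give a simpler proof of their result.

We keep the notation of \cite{BSVY}. All functions are real valued. For $\ga,b\in\R$ and $\la>0$, put
\begin{gather*}
\dif\nu_\ga(x,y)\coloneqq|x-y|^{\ga-N}\dif x\dif y,\qquad
Q_bu(x,y)\coloneqq\frac{u(x)-u(y)}{|x-y|^{1+b}},\\
E_{\la,b}[u]\coloneqq\{(x,y)\in\R^N\times\R^N: x\ne y,\ |Q_bu(x,y)|>\la\}.
\end{gather*}
With $p$ and $\ga$ fixed, the functionals in question are
\[
\Phi_\la[u]\coloneqq\la^p\nu_\ga(E_{\la,\ga/p}[u]),
\qquad\text{so that}\qquad
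\sup_{\la>0}\Phi_\la[u]=[Q_{\ga/p}u]^p_{L^{p,\infty}(\R^{2N},\nu_\ga)}.
\]
A function $u\in L^1_\loc(\R^N)$ belongs to $\dot W^{1,p}$ if $\nabla u\in L^p$, and to $\dot{BV}$ if $\nabla u$ is a measure of finite total variation $\|\nabla u\|_\cM$. We write $\cL^N$ for Lebesgue measure and $\kappa(p,N)\coloneqq\int_{\Sph}|\om_1|^p\dif\om$. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1]{BSVY}}]\label{thm:limit}
Let $N\ge1$, $1\le p<\infty$ and $\ga\ne0$.
\begin{enumerate}[(a)]
\item For $\ga>0$, every $u\in\dot W^{1,p}(\R^N)$ satisfies
\begin{equation}\label{eq:limpos}
\lim_{\la\to\infty}\Phi_\la[u]=\frac{\kappa(p,N)}{|\ga|}\|\nabla u\|_p^p.
\end{equation}
\item For $p>1$, $\ga<0$, and also for $p=1$, $\ga<-1$, every $u\in\dot W^{1,p}(\R^N)$ satisfies
\begin{equation}\label{eq:limneg}
\lim_{\la\searrow0}\Phi_\la[u]=\frac{\kappa(p,N)}{|\ga|}\|\nabla u\|_p^p.
\end{equation}
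\item For $p=1$, $-1\le\ga<0$, formula \eqref{eq:limneg} holds on $C^1_c(\R^N)$, and
\begin{equation}\label{eq:liminf}
\liminf_{\la\searrow0}\Phi_\la[u]\ge\frac{\kappa(1,N)}{|\ga|}\|\nabla u\|_1
\quad\text{for every }u\in\dot W^{1,1}(\R^N).
\end{equation}
But \eqref{eq:limneg} fails generically: the functions with $\limsup_{\la\searrow0}\Phi_\la[u]<\infty$ form a meager set, both in $\dot W^{1,1}(\R^N)$ (modulo constants) and in $W^{1,1}(\R^N)$.
\end{enumerate}
\end{theorem}

The formulas of \cite{Nguyen} and \cite{BVY} correspond to $\ga=-p$ and $\ga=N$. We also prove the accompanying characterization of $\dot W^{1,p}$ and $\dot{BV}$.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{BSVY}}]\label{thm:weak}
Let $N\ge1$, $1\le p<\infty$ and $\ga\in\R$. When $p=1$, read $\|\nabla u\|_1$ as $\|\nabla u\|_\cM$.
\begin{enumerate}[(i)]
\item An estimate
\begin{equation}\label{eq:weak}
\sup_{\la>0}\Phi_\la[u]\le C(N,p,\ga)\|\nabla u\|_p^p
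\end{equation}
holds on $C_c^\infty(\R^N)$ exactly when $p>1$, $\ga\ne0$ or $p=1$, $\ga\notin[-1,0]$. It then holds on $\dot W^{1,p}(\R^N)$, and on $\dot{BV}(\R^N)$ if $p=1$.
\item If $u\in L^1_\loc(\R^N)$ and $\sup_{\la>0}\Phi_\la[u]<\infty$, then $u\in\dot W^{1,p}(\R^N)$ for $p>1$, $u\in\dot{BV}(\R^N)$ for $p=1$, and
\begin{equation}\label{eq:converse}
\|\nabla u\|_p^p\le C(N,p,\ga)\sup_{\la>0}\Phi_\la[u].
\end{equation}
\end{enumerate}
\end{theorem}

The difficult point in both theorems is the upper bound for $p=1$. We obtain it from the inequalities
\begin{equation}\label{eq:min}
\frac{\min\{a,s\}+\min\{b,s\}}2\le\min\Big\{\frac{a+b}2,s\Big\}\le\frac{\min\{a,2s\}+\min\{b,2s\}}2,
\qquad a,b,s\ge0,
\end{equation}
which say that truncation is concave and subadditive. The first one handles $\ga>0$ and the second one handles $\ga<-1$. In both cases $\Phi_\la[u]$ is bounded by a telescoping integral. Fatou's lemma, applied to the same majorant, then gives the limit formula for an arbitrary $u\in\dot W^{1,p}$, so smooth functions need not be treated first.

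\subsubsection*{Historical comments}
In \cite{BSVY}, estimate \eqref{eq:weak} comes from the maximal theorem when $p>1$. For $p=1$ it comes from the method of rotations, combined with the Vitali covering argument of \cite{BVY} when $\ga>0$ and with a stopping time construction when $\ga<-1$. The limit formulas then require an almost everywhere differentiation lemma, a computation for $C^1$ functions, and a density theorem, with a separate discussion of $N=p=1$. The converse \eqref{eq:converse} uses Lorentz duality and the Bourgain--Brezis--Mironescu theorem. The other proofs of the upper bound that we know of, designed for more general settings, also rest on maximal functions, coverings or stopping times \cite{DM,ZYY,HYYZ}, or on a selection of dyadic cubes \cite{LYYZZ} in the manner of \cite{CDDD}.

The work closest to ours in method concerns \emph{lower} bounds for $\Phi_\la$. Gobbino and Picenni \cite{GP,Picenni} compare consecutive dyadic scales along lines. Dai, Yang, Yuan and Zhao \cite{DYYZ}, building on Frank \cite{Frank}, iterate truncated differences over such scales and sum a telescoping series. We have not found this kind of argument used for the upper bound or for the exact limit.

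Several other ingredients are borrowed. The use of Fatou's lemma for \eqref{eq:liminf} comes from \cite{BN,BSVY}, and its second use is the generalized dominated convergence theorem \cite{Pratt}. The majorant for $p>1$ is the familiar truncation from the proof of the Marcinkiewicz interpolation theorem. For \eqref{eq:converse} we follow \cite{Poliakovsky,BSVY} in passing to an average of difference quotients, and conclude by Stein's mollification argument, presented in \cite{Brezis}. The failure of \eqref{eq:limneg} for $p=1$, $\ga=-1$ was discovered by Ponce (see \cite{Nguyen}). The use of Cantor functions and of Baire category is from \cite{BSVY}; we only shorten that argument, by starting from a single $BV$ function.

\subsection*{Outline of the paper}
Section \ref{sec:upper} contains the majorants and the proof of \eqref{eq:weak}. The limit formulas are deduced in Section \ref{sec:limit}, and \eqref{eq:converse} is proved in Section \ref{sec:converse}. Section \ref{sec:failure} establishes the negative assertions, which completes the proof of both theorems. Section \ref{sec:constant} is a supplement on the best constant. The further results of \cite{BSVY}, such as the formula for the Lipschitz norm, are not discussed.

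\section{Bounding $\Phi_\la[u]$ from above}\label{sec:upper}

In this section we prove \eqref{eq:weak} in all the cases listed in Theorem \ref{thm:weak}(i).

\subsection{A change of variables}
For $\om\in\Sph$ and $r>0$ let
\[
D_ru(x)\coloneqq\frac{u(x+r\om)-u(x)}r,\qquad
A_rf(x)\coloneqq\frac1r\int_0^rf(x+t\om)\dif t.
\]
The dependence on $\om$ is left implicit. The average $A_r$ preserves the integral of a nonnegative function. By continuity of translations, $A_rf\to f$ in $L^p$ as $r\to0$, for every $f\in L^p$. If $u\in\dot W^{1,p}$ and $\partial_\om u\coloneqq\om\cdot\nabla u$, then
\begin{equation}\label{eq:basic}
D_ru=A_r(\partial_\om u)\ \text{ a.e.},\qquad
\int_{\Sph}\|\partial_\om u\|_p^p\dif\om=\kappa(p,N)\|\nabla u\|_p^p.
\end{equation}

In polar coordinates $y=x+r\om$,
\begin{equation}\label{eq:polar}
\Phi_\la[u]=\int_{\Sph}\int_0^\infty\cL^N\big(\{|D_ru|^p>\la^pr^\ga\}\big)\,\la^pr^{\ga-1}\dif r\dif\om.
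\end{equation}
For $\ga\ne0$ we take the threshold $s=\la^pr^\ga$ as the new variable. With
\[
r_\la(s)\coloneqq(s/\la^p)^{1/\ga},\qquad
m_\la(\om,s)\coloneqq\cL^N\big(\{|D_{r_\la(s)}u|^p>s\}\big),
\]
this gives
\begin{equation}\label{eq:rep}
\Phi_\la[u]=\frac1{|\ga|}\iint m_\la.
\end{equation}
Here and below, $\iint$ denotes the integral over $\Sph\times(0,\infty)$ with respect to $\mathrm d\om\dif s$.

\subsection{The case $p>1$}

\begin{proposition}\label{prop:p}
Let $1<p<\infty$, $\ga\ne0$ and $u\in\dot W^{1,p}(\R^N)$. Then
\[
\sup_{\la>0}\Phi_\la[u]\le\Big(\frac p{p-1}\Big)^p\,\frac{\kappa(p,N)}{|\ga|}\|\nabla u\|_p^p.
\]
\end{proposition}

\begin{proof}
The function $\varphi_s(t)\coloneqq(ps^{-1/p}|t|-p+1)_+$ is convex, and exceeds $1$ when $|t|^p>s$. By \eqref{eq:basic} and Jensen's inequality, $\varphi_s(D_ru)\le A_r(\varphi_s(\partial_\om u))$ for every $r$. Hence
\begin{equation}\label{eq:majp}
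m_\la(\om,s)\le\int_{\R^N}\varphi_s(\partial_\om u)\dif x.
\end{equation}
Since $\int_0^\infty\varphi_s(t)\dif s=(\frac p{p-1})^p|t|^p$, the claim follows from \eqref{eq:rep} and \eqref{eq:basic}.
\end{proof}

\subsection{The case $\ga\notin[-1,0]$}
The next estimate includes $p=1$ and is the main step of the paper.

\begin{proposition}\label{prop:main}
Let $1\le p<\infty$ and $u\in\dot W^{1,p}(\R^N)$, and suppose that $d\coloneqq\operatorname{dist}(\ga,[-1,0])>0$. Then
\[
\sup_{\la>0}\Phi_\la[u]\le\frac{\log2}{1-2^{-d}}\,\kappa(p,N)\|\nabla u\|_p^p.
\]
\end{proposition}

\begin{proof}
Fix $\om$ and let $f\coloneqq|\partial_\om u|^p$, so that $|D_ru|^p\le A_rf$ a.e. Define
\[
F(r,s)\coloneqq\int_{\R^N}\min\{A_rf,s\}\dif x,\qquad T_\la(s)\coloneqq F(r_\la(s),s).
\]
Both functions take values in $[0,\|f\|_1]$. Since $A_{2r}f(x)$ is the mean of $A_rf(x)$ and $A_rf(x+r\om)$, integrating \eqref{eq:min} in $x$ gives
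\begin{equation}\label{eq:doubling}
F(r,s)\le F(2r,s)\le F(r,2s).
\end{equation}
Put $q\coloneqq2^{-|\ga|}$ and $\theta\coloneqq2^{-d}$, and write $r=r_\la(s)$. Then
\[
T_\la(qs)=\begin{cases}F(r/2,\theta s)&\text{if }\ga>0,\\ F(2r,\theta s/2)&\text{if }\ga<-1.\end{cases}
\]
In either case $T_\la(qs)\le F(r,\theta s)$, by \eqref{eq:doubling}. Consequently
\[
T_\la(s)-T_\la(qs)\ge\int_{\R^N}\big(\min\{A_rf,s\}-\min\{A_rf,\theta s\}\big)\dif x
\ge(1-\theta)s\,\cL^N(\{A_rf>s\}),
\]
and therefore
\begin{equation}\label{eq:maj}
m_\la(\om,s)\le G_\la(\om,s)\coloneqq\frac{T_\la(s)-T_\la(qs)}{(1-\theta)s}.
\end{equation}
The integral of $G_\la$ telescopes: for $0<a<b<\infty$,
\begin{equation}\label{eq:telescope}
(1-\theta)\int_a^bG_\la\dif s=\int_{qb}^bT_\la(s)\frac{\mathrm ds}s-\int_{qa}^aT_\la(s)\frac{\mathrm ds}s.
\end{equation}
Since $0\le T_\la\le\|f\|_1$ and $G_\la\ge0$, it follows that
\begin{equation}\label{eq:mass}
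\int_0^\infty G_\la\dif s\le\frac{\log(1/q)}{1-\theta}\|\partial_\om u\|_p^p.
\end{equation}
Now integrate in $\om$ and use \eqref{eq:rep} and \eqref{eq:basic}.
\end{proof}

\subsection{Extension to $\dot{BV}$}\label{sec:BV}
If $u_j(x)-u_j(y)\to u(x)-u(y)$ in $L^1_\loc(\R^{2N})$, then for each $\la>0$
\begin{equation}\label{eq:lsc}
\Phi_\la[u]\le\liminf_{j\to\infty}\Phi_\la[u_j].
\end{equation}
To see this, pass to a subsequence that realizes the lower limit and along which the differences converge a.e. The inequality defining $E_{\la,\ga/p}[u]$ is strict, so Fatou's lemma gives \eqref{eq:lsc}.

The mollifications $u_j$ of a function $u\in\dot{BV}$ converge to $u$ in $L^1_\loc$ and satisfy $\|\nabla u_j\|_1\le\|\nabla u\|_\cM$. Thus \eqref{eq:lsc} extends the case $p=1$ of Proposition \ref{prop:main} to $\dot{BV}$, with the same constant.

\section{Proof of the limit formulas in Theorem \ref{thm:limit}}\label{sec:limit}

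Let $u\in\dot W^{1,p}(\R^N)$ and $\ga\ne0$. In this section $\la\to\infty$ if $\ga>0$, and $\la\searrow0$ if $\ga<0$. In both cases $r_\la(s)\to0$ for every fixed $s>0$.

\subsection{The lower bound}
Let $m(\om,s)\coloneqq\cL^N(\{|\partial_\om u|^p>s\})$. By \eqref{eq:basic},
\[
\iint m=\kappa(p,N)\|\nabla u\|_p^p.
\]
As $r\to0$ we have $D_ru\to\partial_\om u$ in $L^p$, hence in measure. So $m_\la(\om,s)\to m(\om,s)$ at each continuity point $s$ of the finite monotone function $m(\om,\cdot)$. In particular $m_\la\to m$ a.e., and Fatou's lemma gives
\begin{equation}\label{eq:fatou}
\liminf\iint m_\la\ge\iint m.
\end{equation}
In view of \eqref{eq:rep}, this proves \eqref{eq:liminf}. To obtain \eqref{eq:limpos} and \eqref{eq:limneg} we must show that $\iint m_\la\to\iint m$.

\subsection{The cases $p>1$ and $u\in C^1_c$}
Here dominated convergence applies. If $p>1$, the majorant in \eqref{eq:majp} is integrable and independent of $\la$. If $u\in C^1_c$, then $m_\la\le2\cL^N(\operatorname{supp}u)$ everywhere, and $m_\la=0$ for $s>\|\nabla u\|_\infty^p$.

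\subsection{The case $\ga\notin[-1,0]$}
We use the notation from the proof of Proposition \ref{prop:main}. Since $A_rf\to f$ in $L^1$, for all $\om$ and $s$ we have
\[
T_\la(s)\to T(s)\coloneqq\int_{\R^N}\min\{f,s\}\dif x,\qquad
G_\la(\om,s)\to G(\om,s)\coloneqq\frac{T(s)-T(qs)}{(1-\theta)s}.
\]
The function $T$ increases from $T(0+)=0$ to $T(\infty)=\|f\|_1$. Identity \eqref{eq:telescope}, written for $T$ and $G$, thus shows that $G$ satisfies \eqref{eq:mass} with \emph{equality}. Hence $\iint G_\la\le\iint G<\infty$ for all $\la$. By \eqref{eq:maj} we may apply Fatou's lemma to $G_\la-m_\la$, and we get
\[
\iint G-\iint m\le\liminf\iint(G_\la-m_\la)\le\iint G-\limsup\iint m_\la.
\]
So $\limsup\iint m_\la\le\iint m$. Together with \eqref{eq:fatou}, this proves all of Theorem \ref{thm:limit} except the generic failure in (c), which is treated in Section \ref{sec:generic}. \qed

\section{From bounds on $\Phi_\la[u]$ to bounds on $\nabla u$}\label{sec:converse}

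We prove Theorem \ref{thm:weak}(ii). Let $\ga\in\R$, $u\in L^1_\loc$ and $K\coloneqq\sup_{\la>0}\Phi_\la[u]<\infty$. Fix $n,R>1$, and let $B_R$ be the ball of radius $R$ about the origin. Put
\[
v\coloneqq\max\{-n,\min\{u,n\}\},\qquad H\coloneqq|Q_{\ga/p}v|^p,\qquad
J(r)\coloneqq\int_{\Sph}\int_{B_R}|D_rv|^p\dif x\dif\om.
\]
Truncation does not increase differences, so $\nu_\ga(\{H>t\})\le K/t$ for all $t>0$.

Let $L\coloneqq p+|\ga|+1$ and $X_\eps\coloneqq\{(x,y):x\in B_R,\ \eps<|x-y|<1\}$. On $X_\eps$ we have $H\le(2n)^p\eps^{-p-|\ga|}$, and $\nu_\ga(X_\eps)\le C(N,R)\eps^{-|\ga|-1}$. For small $\eps$ both bounds are at most $\eps^{-L}$. Polar coordinates and the layer cake formula then give
\[
\int_\eps^1J(r)\frac{\mathrm dr}r=\int_{X_\eps}H\dif\nu_\ga
\le\eps^L\nu_\ga(X_\eps)+\int_{\eps^L}^{\eps^{-L}}\frac Kt\dif t\le1+2LK\log\frac1\eps.
\]
It follows that $\liminf_{r\to0}J(r)\le2LK$.

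Let $\rho\in C_c^\infty(B_1)$ be nonnegative with integral $1$. The function $\rho*v$ is smooth, and $|D_r(\rho*v)|^p\le\rho*|D_rv|^p$ by Jensen's inequality. By Fatou's lemma,
\[
\kappa(p,N)\int_{B_{R-1}}|\nabla(\rho*v)|^p\dif x\le\liminf_{r\to0}J(r)\le2LK.
\]
As $n\to\infty$ we have $\nabla(\rho*v)\to\nabla(\rho*u)$ locally uniformly. Letting $n\to\infty$ and then $R\to\infty$, we obtain $\kappa(p,N)\|\nabla(\rho*u)\|_p^p\le2LK$. Finally let $\rho$ run through an approximate identity. With $p'$ the conjugate exponent, we find
\[
\Big|\int_{\R^N}u\operatorname{div}\phi\dif x\Big|\le\Big(\frac{2LK}{\kappa(p,N)}\Big)^{1/p}\|\phi\|_{p'}
\quad\text{for all }\phi\in C^1_c(\R^N,\R^N).
\]
By the Riesz representation theorems, $\nabla u$ is in $L^p$ if $p>1$ and is a finite measure if $p=1$, and \eqref{eq:converse} holds with constant $2L/\kappa(p,N)$. \qed

\section{When the estimate \eqref{eq:weak} is false}\label{sec:failure}

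\subsection{The case $\ga=0$}
Let $u\in C_c^\infty$ be nonzero and $0<\la<\|\nabla u\|_\infty$. There are $r_0>0$ and a nonempty open set of pairs $(x,\om)$ on which $|D_ru(x)|>\la$ for all $r<r_0$. Since $\int_0^{r_0}\mathrm dr/r=\infty$, formula \eqref{eq:polar} gives $\Phi_\la[u]=\infty$, for every $p$.

\subsection{The case $p=1$, $-1\le\ga<0$}
The following lemma rules out \eqref{eq:weak} in this range, and so completes the proof of Theorem \ref{thm:weak}.

\begin{lemma}\label{lem:example}
Let $p=1$ and $-1\le\ga<0$. There is a sequence $w_j\in C_c^\infty(\R^N)$, bounded in $W^{1,1}(\R^N)$, such that $\Phi_\la[w_j]\to\infty$ whenever $0<\la\le1/(N+2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:lsc} it suffices to find a compactly supported $w\in BV$ with $\Phi_\la[w]=\infty$ for these $\la$, and to mollify it.

Let $\beta\coloneqq1+\ga\in[0,1)$. If $\beta>0$, let $g:\R\to[0,1]$ be the Cantor function of the symmetric Cantor set in $[0,1]$ with ratio $\alpha\coloneqq2^{-1/\beta}$. If $\beta=0$, let $g\coloneqq\mathbf 1_{(0,\infty)}$ and $\alpha\coloneqq1/2$. In both cases $g$ is nondecreasing, and for each $\ell\in\{\alpha,\alpha^2,\dots\}$ there are $\ell^{-\beta}$ disjoint intervals $[a,a+\ell]\subset[0,1]$ with $g(a+\ell)-g(a)=\ell^\beta$. Let $S_\ell$ be the union of the corresponding boxes $[a-\ell,a]\times[0,1]^{N-1}$. Then $\cL^N(S_\ell)=\ell^{1-\beta}=\ell^{-\ga}$.

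Set $w(x)\coloneqq g(x_1)\eta(x)$, where $\eta\in C_c^\infty$ equals $1$ on $[-1,4]^N$, and let $P\coloneqq(2,3)\times(0,1)^{N-1}$. For $x\in S_\ell$ and $h\in\ell P$ we have
\[
w(x+h)-w(x)\ge\ell^\beta,\qquad|h|<(N+2)\ell.
\]
Hence $|Q_\ga w(x,x+h)|\ge(N+2)^{-\beta}>\la$. The sets $\ell P$ are disjoint because $\alpha\le1/2$. Therefore
\[
\nu_\ga(E_{\la,\ga}[w])\ge\sum_\ell\ell^{-\ga}\int_{\ell P}|h|^{\ga-N}\dif h=\sum_\ell\int_P|h|^{\ga-N}\dif h=\infty.\qedhere
\]
\end{proof}

\subsection{Generic failure and conclusion of the proof of Theorem \ref{thm:limit}}\label{sec:generic}
Let $p=1$ and $-1\le\ga<0$. Let $X$ be either of the Banach spaces $W^{1,1}$ and $\dot W^{1,1}/\R$. Every $u\in X$ with $\limsup_{\la\searrow0}\Phi_\la[u]<\infty$ lies in one of the sets
\[
V_k\coloneqq\{u\in X:\Phi_\la[u]\le k\text{ for all }0<\la\le1/k\},\qquad k=1,2,\dots
\]
Since $\|D_ru\|_1\le\|\nabla u\|_1$, inequality \eqref{eq:lsc} applies to convergent sequences in $X$. So $V_k$ is closed.

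Suppose that $V_k$ has an interior point $u$. Then there is $\eps>0$ with $u+\eps w_j\in V_k$ for all $j$. By the triangle inequality,
\[
\nu_\ga(E_{2\la/\eps,\ga}[w_j])\le\nu_\ga(E_{\la,\ga}[u])+\nu_\ga(E_{\la,\ga}[u+\eps w_j])\le\frac{2k}\la
\]
for all $j$ and all $\la\le1/k$. For a fixed small $\la$ this contradicts Lemma \ref{lem:example}. Thus each $V_k$ is nowhere dense, and their union is meager. \qed

\begin{remark*}
If $N+\ga>0$, the same argument gives the stronger generic statement of \cite[Theorem 1.8(iii)]{BSVY}. Replacing $w_j$ by $t^{1-N}w_j(\cdot/t)$, with $0<t\le1$, does not increase its $W^{1,1}$ norm, and it multiplies the range of $\la$ in Lemma \ref{lem:example} by $t^{-N-\ga}$. Hence the closed sets $\{u\in X:\nu_\ga(E_{k,\ga}[u])\le k\}$ are nowhere dense as well. So a generic $u$ has $\Phi_\la[u]=\infty$ for every $\la>0$.
\end{remark*}

\section{A further consequence: the best constant for $\ga<-1$}\label{sec:constant}

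Nothing above depends on this section. We show that the factor $2$ in the second inequality of \eqref{eq:doubling} can be replaced by any $c>1$. This sharpens the constant in \cite[Theorem 2.2(b)]{BSVY}.

\begin{proposition}
Let $\ga<-1$, $1\le p<\infty$ and $u\in\dot W^{1,p}(\R^N)$. Then
\[
\sup_{\la>0}\Phi_\la[u]\le\frac{\kappa(p,N)}{|\ga+1|}\|\nabla u\|_p^p.
\]
For $p=1$ the estimate extends to $\dot{BV}(\R^N)$, and its constant cannot be lowered.
\end{proposition}

\begin{proof}
We claim that $F(cr,s)\le F(r,cs)$ for all $c>1$ and all nonnegative $f\in L^1$. By Fubini's theorem we may take $N=1$ and $\om=1$. Since $F$ depends continuously on $f\in L^1$, we may also assume $f>0$. Then $U(x)\coloneqq\int_{-\infty}^xf$ is an increasing homeomorphism of $\R$ onto $(0,M)$, where $M=\|f\|_1$. Set $U^{-1}\coloneqq\infty$ on $[M,\infty)$. For $\tau>0$, computing the area of
\[
\big\{(x,y):\max\{U(x-r),U(x)-\tau\}<y<U(x)\big\}
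\]
in the two possible orders gives
\[
rF(r,\tau/r)=\int_0^M\min\{r,\,U^{-1}(y+\tau)-U^{-1}(y)\}\dif y.
\]
Thus $F(r,\tau/r)$ is nonincreasing in $r$. Comparing $r$ with $cr$ for $\tau=crs$ proves the claim.

The proof of Proposition \ref{prop:main} now applies with $q=c^\ga$ and $\theta=c^{\ga+1}$, because $T_\la(qs)=F(cr,qs)\le F(r,\theta s)$. It gives the constant $\kappa(p,N)\log c/(1-c^{\ga+1})$, which tends to $\kappa(p,N)/|\ga+1|$ as $c\searrow1$.

Let $p=1$. By Section \ref{sec:BV}, any constant valid on $\dot W^{1,1}$ is valid on $\dot{BV}$. As in \cite[Lemma 3.6]{BSVY}, we test it on the characteristic function $u$ of a ball. The set $\{D_ru\ne0\}$ has measure bounded in $r$, and equal to $r\|\partial_\om u\|_\cM+o(r)$ as $r\to0$, uniformly in $\om$. It coincides with $\{|D_ru|>\la r^\ga\}$ when $r>\la^{1/|\ga+1|}$, and the latter set is empty for all other $r$. By \eqref{eq:polar}, $\Phi_\la[u]\to\kappa(1,N)\|\nabla u\|_\cM/|\ga+1|$ as $\la\searrow0$.
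\end{proof}

\end{document}
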